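# A short proof of the sharp Sobolev and Moser–Trudinger inequalities under a lower Ricci bound, including the endpoint exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morpurgo and Qin proved sharp Sobolev and Moser–Trudinger inequalities on complete manifolds with Ricci curvature bounded below and positive injectivity radius. We give a short proof with no blow-up analysis, isoperimetric regions or limit spaces. The key lemma says that an isoperimetric inequality for sets of small diameter holds, with the same constant, for sets of small volume. A separate final section removes the need for harmonic coordinates and proves the endpoint Sobolev inequality, which Morpurgo and Qin left open.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$. Write $|E|$ for volume and $P(E)$ for perimeter, that is, the total variation of $\mathbf 1_E$. Let $\omega_n$ be the volume of the Euclidean unit ball, and put
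$$\sigma=1-\tfrac1n,\qquad c_n=n\omega_n^{1/n},\qquad p'=\tfrac p{p-1}.$$
Let $K(n,p)$ be the best constant in the Euclidean Sobolev inequality. Finally, set
$$\gamma_{n,1}=c_n^{\frac n{n-1}},\qquad \gamma_{n,2}=\big(n(n-2)\omega_n^{2/n}\big)^{\frac n{n-2}},\qquad \exp_N(t)=\sum_{j>N}\frac{t^j}{j!},$$
and $\mathcal D_1u=\nabla u$, $\mathcal D_2u=\Delta u$.

**Theorem.** *Suppose that*
$$\operatorname{Ric}\ge-k_0,\qquad \operatorname{inj}(M)\ge i_0>0.\tag{H}$$

*(i) Let $1\le p<n$, $q=np/(n-p)$ and $0<a\le1$. There is $B=B(n,p,a,k_0,i_0)$ such that*
$$\|u\|_q^a\le K(n,p)^a\|\nabla u\|_p^a+B\|u\|_p^a\qquad\text{for all }u\in W^{1,p}(M).$$

*(ii) Let $k\in\{1,2\}$, $k<n$, $p=n/k$ and $\kappa>0$. There is $C=C(n,\kappa,k_0,i_0)$ such that*
$$\int_M\exp_{\lceil p-2\rceil}\big(\gamma_{n,k}|u|^{p'}\big)\le C$$
*for all $u\in W^{k,p}(M)$ with $\kappa\|u\|_p^p+\|\mathcal D_ku\|_p^p\le1$.*

### Previous results

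Hebey–Vaugon [HV] and Aubin–Li [AL] obtained the sharp Sobolev constant assuming also bounds on the curvature tensor and its derivative. Under (H), Hebey [He] proved (i) with $K(n,p)+\varepsilon$ in place of $K(n,p)$. Morpurgo, Nardulli and Qin [MNQ] proved (i) with $a=1$ under a two-sided Ricci bound. For (ii) with $k=1$, see Yang [Y] (subcritical constants) and Li–Lu [LL].

The best previous result under (H) is due to Morpurgo and Qin [MQ, Theorems 1 and 2]. They proved (i) for $a<1$, and (ii), and asked whether (i) holds for $a=1$. Their proof, the only one I know of, has four stages:

1. a blow-up analysis of $p$-Laplace minimizers as $p\to1$, in harmonic charts;
2. an isoperimetric estimate, using the existence of isoperimetric regions in limit spaces and diameter bounds from RCD theory;
3. symmetrization for functions whose support has small volume;
4. a passage from small volumes to all of $M$.

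### What is new

Lemma 1 below replaces stages 1 and 2. We keep from [MNQ, MQ] the idea of symmetrizing with an isoperimetric estimate, but we reach the global inequalities directly, so stage 4 is not needed. The argument rests on the following property.

> **Property $(C_a)$.** There are $A_0,r_0>0$ such that every ball $B(o,r)$ with $r\le r_0$ admits a diffeomorphism $\Psi$ onto an open subset of $\mathbb R^n$ satisfying, for all tangent vectors $X$,
> $$(1+A_0r^a)^{-1}|X|\le|d\Psi(X)|\le(1+A_0r^a)|X|.$$

Sections 2–4 show that $(C_a)$ gives (i) with the same $a$, and also (ii).

The starting point of [MQ] is the theorem of Anderson and Cheeger [AC]. Under (H), and for $0<a<1$, it provides harmonic coordinates on each ball $B(o,r_H)$ with $|g_{ij}-\delta_{ij}|\le C\,d(o,\cdot)^a$, where $r_H$ and $C$ depend only on $n,a,k_0,i_0$. Restricting these coordinates to $B(o,r)$ gives $(C_a)$. **Thus Sections 2–4 prove both main theorems of [MQ] in full, from the same starting point.**

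Section 5 is not needed for those theorems. It proves $(C_1)$ directly from textbook comparison geometry. This makes the proof independent of [AC] and gives the new case $a=1$.

### Standard tools

We use the coarea formula, the compactness and lower semicontinuity theorems for $BV$ functions, and the following classical inequalities.

* In $\mathbb R^n$, $P(E)\ge c_n|E|^\sigma$ for bounded $E$, and $\|w\|_q\le K(n,p)\|\nabla w\|_p$ for $w\in W^{1,p}$ [Au, Ta1].
* *Hardy's inequality.* For $p>1$, $\|s^{-1}\int_0^sh\|_{L^p(0,\infty)}\le p'\|h\|_{L^p(0,\infty)}$.
* *Moser's lemma* ([Mo]; [Ad, Lemma 1] covers all $p>1$). If $Z$ is nondecreasing and locally Lipschitz on $[0,\infty)$, with $Z(0)=0$ and $\int_0^\infty (Z')^p\le1$, then $\int_0^\infty e^{Z(y)^{p'}-y}\,dy\le C_p$.

It suffices to prove the theorem for $u\in C_c^\infty(M)$. Indeed, these functions are dense in $W^{1,p}(M)$ by completeness. For $k=2$, the Ricci bound provides an exhausting sequence of compactly supported smooth cutoffs with $|\nabla\chi_j|+|\Delta\chi_j|\le C$ [SY, Ch. I, Theorem 4.2]. Cutting off and mollifying then approximates both $u$ and $\Delta u$ in $L^p$. After normalizing the approximations in (ii), Fatou's lemma applies.

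## 2. From small diameter to small volume

Put
$$\phi(z)=z^\sigma+(1-z)^\sigma-1,\qquad \Lambda=2\int_0^1\frac{dz}{\phi(z)}.$$
The function $\phi$ is positive on $(0,1)$, symmetric about $1/2$, and asymptotic to $z^\sigma$ at $0$. Since $\sigma<1$, the constant $\Lambda$ is finite.

**Lemma 1.** *Let $M$ be any complete manifold and let $c,r>0$. Suppose that $P(E)\ge c|E|^\sigma$ for every measurable set $E$ contained in a ball of radius $r$. Then $P(\Omega)\ge c|\Omega|^\sigma$ for every bounded measurable set $\Omega$ with $\Lambda|\Omega|^{1/n}\le cr$.*

*Proof.* Minimize
$$J(E)=P(E)-c|E|^\sigma$$
over all measurable $E\subset\Omega$. A minimizing sequence has bounded perimeter and lies in a fixed compact set, so a minimizer $E$ exists. It suffices to show that $J(E)\ge0$.

Suppose that $J(E)<0$. Then $V=|E|>0$. Choose $x$ such that, with $B_t=B(x,t)$, the function $m(t)=|E\cap B_t|$ is positive for all $t>0$. We have $m(r)<V$, since otherwise the hypothesis would give $J(E)\ge0$.

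Wherever $m$ is differentiable,
$$P(E\cap B_t)+P(E\setminus B_t)\le P(E)+2m'(t).\tag{1}$$
To see this, let $\eta$ be the cutoff that decreases linearly from $1$ to $0$ as $d(x,\cdot)$ goes from $t$ to $t+h$. By the product rule, the total variations of $\eta\mathbf 1_E$ and $(1-\eta)\mathbf 1_E$ sum to at most $P(E)+2(m(t+h)-m(t))/h$. Let $h\downarrow0$ and use lower semicontinuity.

For $t<r$ we have $J(E\cap B_t)\ge0$ by hypothesis, and $J(E\setminus B_t)\ge J(E)$ by minimality. Adding these inequalities and using (1) gives
$$2m'\ge c\big(m^\sigma+(V-m)^\sigma-V^\sigma\big)\quad\text{a.e. on }(0,r).$$
Thus the nondecreasing function $z=m/V$ satisfies $2z'/\phi(z)\ge cV^{-1/n}$ a.e. Integrating,
$$crV^{-1/n}\le2\int_0^{m(r)/V}\frac{dz}{\phi(z)}<\Lambda .$$
This contradicts $\Lambda V^{1/n}\le\Lambda|\Omega|^{1/n}\le cr$. ∎

Cutting with balls is the classical way to bound isoperimetric regions; see [Mg, NO]. Here we minimize among subsets of a fixed bounded set, with no volume constraint. Hence nothing escapes to infinity, and no volume has to be restored after a cut.

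**Corollary 2.** *Assume $(C_a)$, where $0<a\le1$. There are $A,\tau>0$, depending only on $n,a,A_0,r_0$, such that every bounded measurable set $\Omega$ of volume $v\in(0,\tau]$ satisfies*
$$P(\Omega)\ge I(v):=\frac{c_nv^\sigma}{1+Av^{a/n}}.\tag{2}$$

*Proof.* Put $r=2\Lambda v^{1/n}/c_n$ and $L=1+A_0(2r)^a$. Choose $A$ and $\tau$ so that, for $v\le\tau$,
$$2r\le r_0,\qquad L^{2n-2}\le1+Av^{a/n}\le2.$$
The chart on $B(o,2r)$ changes volumes by a factor of at most $L^n$ and perimeters by a factor of at most $L^{n-1}$. By the Euclidean isoperimetric inequality, every $E\subset B(o,r)$ satisfies $P(E)\ge c|E|^\sigma$ with $c=c_nL^{2-2n}\ge c_n/2$. Since $cr\ge\Lambda v^{1/n}$, Lemma 1 applies. ∎

## 3. The Sobolev inequality

In Sections 3 and 4 we use only (2). Note that $I$ is increasing, because $a/n\le\sigma$.

Fix $u\in C_c^\infty(M)$, and let
$$U(s)=u^*(s)=\inf\{t\ge0:\ |\{|u|>t\}|\le s\},\qquad s>0,$$
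be its decreasing rearrangement. The next lemma is the classical level-set argument of Talenti [Ta1, Ta2].

**Lemma 3.** *The function $U$ is locally Lipschitz on $(0,\tau]$. For $1\le p<\infty$,*
$$\int_0^\tau (I|U'|)^p\,ds\le\|\nabla u\|_p^p,\tag{3}$$
*and for a.e. $s\in(0,\tau)$,*
$$I(s)^2|U'(s)|\le\int_0^s(\Delta u)^*.\tag{4}$$

*Proof.* For $0<s<s'\le\tau$, put $\ell=U(s)-U(s')$ and $S=\{U(s')<|u|<U(s)\}$. Then $|S|\le s'-s$. For $U(s')<t<U(s)$, the bounded set $\{|u|>t\}$ has volume in $[s,s']$. By (2), the coarea formula and Hölder's inequality,
$$I(s)\,\ell\le\int_S|\nabla u|\le(s'-s)^{1-1/p}\Big(\int_S|\nabla u|^p\Big)^{1/p}.\tag{5}$$
The middle term is at most $(s'-s)\sup|\nabla u|$, so $U$ is locally Lipschitz.

The function $e(s)=\int_{\{|u|>U(s)\}}|\nabla u|^p$ is nondecreasing, and $\int_S|\nabla u|^p\le e(s')-e(s)$. Letting $s'\downarrow s$ in (5) gives $(I|U'|)^p\le e'$ a.e. This proves (3).

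Next let $\varphi=\operatorname{sgn}(u)\min\{(|u|-U(s'))_+,\ell\}$. This Lipschitz function is nonzero on a set of volume at most $s'$, so
$$\int_S|\nabla u|^2=-\int_M\varphi\,\Delta u\le\ell\int_0^{s'}(\Delta u)^*.$$
Insert this in (5) with $p=2$ and let $s'\downarrow s$ to get (4). ∎

**Proof of (i), assuming $(C_a)$.** Normalize $\|u\|_p=1$ and put $\beta=ap/n\in(0,1)$. Since $sU(s)^p\le1$,
$$s^{a/n}U(s)^\beta\le1\qquad(s>0).\tag{6}$$
Following [MNQ], we damp the slope of $U$. Define
$$W(s)=\int_s^\tau\frac{|U'(t)|}{1+At^{a/n}}\,dt\quad(s<\tau),\qquad W(s)=0\quad(s\ge\tau).$$
The function $w(x)=W(\omega_n|x|^n)$ on $\mathbb R^n$ is bounded, compactly supported, and locally Lipschitz away from $0$. At $s=\omega_n|x|^n<\tau$ it satisfies $|\nabla w|=I(s)|U'(s)|$. By (3) it belongs to $W^{1,p}(\mathbb R^n)$, and
$$\|W\|_q=\|w\|_q\le X:=K(n,p)\|\nabla u\|_p.$$

For $s<\tau$, inequality (6) gives
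$$U(s)-W(s)\le U(\tau)+A\int_s^\tau t^{a/n}|U'(t)|\,dt\le\tau^{-a/n}U(s)^{1-\beta}+A\int_0^{U(s)}z^{-\beta}\,dz.$$
For $s\ge\tau$, it gives $U(s)\le\tau^{-a/n}U(s)^{1-\beta}$. Hence, on all of $(0,\infty)$,
$$U\le W+BU^{1-\beta},\qquad B=\tau^{-a/n}+\frac A{1-\beta}.$$

Since $q(1-\beta)=(1-a)q+ap$, Hölder's inequality and $\|u\|_p=1$ give $\|U^{1-\beta}\|_q\le\|u\|_q^{1-a}$. Therefore
$$\|u\|_q\le X+B\|u\|_q^{1-a}.$$
If $X\ge\|u\|_q$, there is nothing to prove. Otherwise $X\le X^a\|u\|_q^{1-a}$, and dividing by $\|u\|_q^{1-a}$ gives $\|u\|_q^a\le X^a+B$. ∎

## 4. The Moser–Trudinger inequalities

**Proof of (ii), assuming $(C_a)$ for some $a$.** Write $\gamma=\gamma_{n,k}$ and
$$\lambda(s)=s^{-1}(1+As^{a/n})^{kp'}.$$
Since $1/p'=1-k/n$, the definition of $\gamma_{n,k}$ gives
$$\Big(\frac{\gamma}{\lambda(s)}\Big)^{1/p'}=\begin{cases}I(s),&k=1,\\ I(s)^2/(p's),&k=2.\end{cases}$$
Use (3) if $k=1$, and (4) with Hardy's inequality if $k=2$. In both cases,
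$$\int_0^\tau(\gamma/\lambda)^{p-1}|U'|^p\,ds\le\|\mathcal D_ku\|_p^p.\tag{7}$$

Put $y_0=\gamma(\kappa\tau)^{-1/(p-1)}$ and $y(s)=y_0+\int_s^\tau\lambda$. This is a decreasing bijection from $(0,\tau]$ onto $[y_0,\infty)$. Define
$$Z(y(s))=\gamma^{1/p'}U(s),$$
and extend $Z$ linearly to $[0,y_0]$ with $Z(0)=0$. Then $\int_{y_0}^\infty(Z')^p$ equals the left side of (7), while
$$\int_0^{y_0}(Z')^p=(\gamma/y_0)^{p-1}U(\tau)^p=\kappa\tau U(\tau)^p\le\kappa\|u\|_p^p.$$
So $\int_0^\infty(Z')^p\le1$, and Moser's lemma gives
$$\int_0^\tau e^{\gamma U(s)^{p'}}\lambda(s)e^{-y(s)}\,ds\le C_p.$$
Because $0\le\lambda(s)-1/s\le Cs^{a/n-1}$ on $(0,\tau]$, we have $y(s)\le\log(\tau/s)+C$. Hence $\lambda e^{-y}$ is bounded below by a positive constant, and
$$\int_0^\tau e^{\gamma U^{p'}}\,ds\le C.$$

For $s\ge\tau$ we have $U(s)\le(\kappa\tau)^{-1/p}$. With $N=\lceil p-2\rceil$ we have $(N+1)p'\ge p$, so $\exp_N(\gamma U^{p'})\le CU^p$ there. The integral over $(\tau,\infty)$ is therefore at most $C/\kappa$. Since $U$ and $|u|$ are equimeasurable, (ii) follows. ∎

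This completes the proof of both theorems of [MQ].

## 5. A direct construction of the charts, and the endpoint

**Proposition 4.** *Hypothesis (H) implies $(C_1)$, with constants depending only on $n,k_0,i_0$.*

Since $(C_1)$ implies $(C_a)$ for every $a\le1$, this proves the Theorem in full.

We use distance functions as coordinates. The two-sided Laplacian bound in Step 1 is from [AC], and the integrated Bochner formula is used as in [CC]. Angle estimates like (9) go back to Brocks and Dai–Wei; see [Br, DW]. Step 4 is a Zygmund-type estimate. Zygmund regularity of the metric in harmonic coordinates is known from work of Taylor ([Ty]; see also [LK]). We prove everything we need directly.

*Proof.* Rescale so that $\operatorname{Ric}\ge-(n-1)$ and $\operatorname{inj}(M)\ge4$. All constants below depend only on $n$, and repeated indices are summed. Write $(h)_{y,t}$ for the mean of $h$ over $B(y,t)$.

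For $t\le1$, volume comparison gives $|B(y,t)|\le Ct^n$ and $|B(y,2t)|\le C|B(y,t)|$. Buser's Poincaré inequality ([Bu]; see also [SC, §5.6]) gives
$$\big(|h-(h)_{y,t}|\big)_{y,t}\le Ct\,(|\nabla h|)_{y,t}.$$

**Step 1. Distance functions.** Fix $o\in M$ and identify $T_oM$ isometrically with $\mathbb R^n$. For a unit vector $\theta$, let
$$f_\theta=d\big(\exp_o(-2\theta),\,\cdot\,\big)-2.$$
This function is smooth on $B(o,1)$, with $|\nabla f_\theta|=1$, $f_\theta(o)=0$ and $\nabla f_\theta(o)=\theta$.

Laplacian comparison gives $\Delta f_\theta\le C$ on $B(o,1)$. For a lower bound at $y\in B(o,1)$, extend the minimizing geodesic from $\exp_o(-2\theta)$ to $y$ by length $1$, to a point $z$. It still minimizes, so $f_\theta+d(z,\cdot)$ has a minimum at $y$. Hence $\Delta f_\theta(y)\ge-\Delta d(z,\cdot)(y)\ge-C$.

Bochner's formula gives, for $f=f_\theta$,
$$|\operatorname{Hess}f|^2\le n-1+(\Delta f)^2-\operatorname{div}(\Delta f\,\nabla f).$$
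Let $y\in B(o,\frac12)$ and $t\le\frac14$. Integrate against a $t^{-1}$-Lipschitz cutoff equal to $1$ on $B(y,t)$ and to $0$ outside $B(y,2t)$. This gives $\int_{B(y,t)}|\operatorname{Hess}f|^2\le Ct^{-1}|B(y,2t)|$. By doubling and Cauchy–Schwarz, we have proved
$$|\Delta f_\theta|\le C,\qquad (|\operatorname{Hess}f_\theta|)_{y,t}\le Ct^{-1/2}.\tag{8}$$

**Step 2. Angles.** For unit vectors $\theta,\zeta$, put $G=\langle\nabla f_\theta,\nabla f_\zeta\rangle$. By (8) and the Poincaré inequality, $(|G-(G)_{y,t}|)_{y,t}\le Ct^{1/2}$. Summing over the radii $2^{-j}t$ and using doubling gives $|G(y)-(G)_{y,t}|\le Ct^{1/2}$.

If $t=d(o,y)\le\frac18$, then $B(y,t)\subset B(o,2t)\subset B(y,3t)$. So also $|(G)_{y,t}-(G)_{o,2t}|\le Ct^{1/2}$. Combining these estimates,
$$\langle\nabla f_\theta,\nabla f_\zeta\rangle(y)=\theta\cdot\zeta+O\big(d(o,y)^{1/2}\big)\quad\text{on }B(o,\tfrac18).\tag{9}$$

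**Step 3. Coordinates.** Let $x^i=f_{e_i}$, where $(e_i)$ is the standard basis. By (9), there is $\rho=\rho(n)\le\frac1{32}$ such that $\frac12|X|\le|dx(X)|\le2|X|$ on $B(o,4\rho)$. Let $(\partial_i)$ be the frame dual to $(dx^i)$ there. Denote Euclidean balls by $\mathbb B(\xi,t)$, and put $\mathbb B_t=\mathbb B(0,t)$.

For $\xi\in\mathbb B_{2\rho}$, let $\psi(\xi)$ be the point reached at time $1$ by the integral curve of $\xi^i\partial_i$ starting at $o$. This curve has speed at most $2|\xi|$, so it stays in $B(o,4\rho)$, and $x(\psi(\xi))=\xi$. Thus $\psi$ is a $2$-Lipschitz diffeomorphism onto an open set, on which $x$ is a chart. Moreover
$$B(o,r/2)\subset\psi(\mathbb B_r)\qquad(r<2\rho),\tag{10}$$
because a curve from $o$ needs length at least $r/2$ to leave $\psi(\mathbb B_r)$.

From now on we work in this chart, with $D$ and $\Delta_0$ the Euclidean derivative and Laplacian. Let $f=f_\theta$. We have $g^{ij}=\langle\nabla x^i,\nabla x^j\rangle$ and $g^{ij}\partial_jf=\langle\nabla x^i,\nabla f\rangle$. So (9) gives
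$$g^{ij}-\delta_{ij}=O(|x|^{1/2}),\qquad Df-\theta=O(|x|^{1/2}).\tag{11}$$
Expanding the identity $g^{ij}\partial_if\,\partial_jf=1$ therefore yields
$$(g^{ij}-\delta_{ij})\theta_i\theta_j=-2\,\theta\cdot(Df-\theta)+O(|x|).\tag{12}$$

**Step 4. On $\mathbb B_r$, the gradient $Df$ is affine up to $O(r)$.** The chain rule gives
$$\operatorname{Hess}f=\partial_{ij}f\,dx^i\otimes dx^j+\partial_if\,\operatorname{Hess}x^i.$$
Hence $|D^2f|\le CH$, where $H=|\operatorname{Hess}f|+\sum_i|\operatorname{Hess}x^i|$. Taking the trace and using (8) gives $|g^{ij}\partial_{ij}f|\le C$. By (11),
$$|\Delta_0f|\le C(1+|x|^{1/2}H).$$

Fix $\chi\in C_c^\infty(\mathbb B_\rho)$ equal to $1$ on $\mathbb B_{\rho/2}$, and set $F=\Delta_0(\chi f)$. For $|\xi|<\rho$ and $t\le2\rho$, apply (8) on $B(\psi(\xi),2t)$ to get $\int_{\mathbb B(\xi,t)\cap\mathbb B_\rho}H\le Ct^{n-1/2}$. Consequently
$$\int_{\mathbb B(\xi,t)}|F|\le C\big(t^n+|\xi|^{1/2}t^{n-1/2}\big).\tag{13}$$
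This holds for $t>2\rho$ too, since $F$ is supported in $\mathbb B_\rho\subset\mathbb B(\xi,2\rho)$.

Fix $r<\rho/2$. For $\xi\in\mathbb B_r$, the Newtonian representation formula reads
$$Df(\xi)=\frac1{n\omega_n}\int_{\mathbb R^n}\frac{\xi-y}{|\xi-y|^n}F(y)\,dy=Q_1(\xi)+Q_2(\xi),$$
where $Q_1$ and $Q_2$ are the contributions of $|y|<2r$ and $|y|\ge2r$.

For $Q_1$, use (13) on dyadic shells about $\xi$ with radii $t_j=3r2^{-j}$:
$$|Q_1(\xi)|\le C\sum_{j\ge0}\big(t_j+r^{1/2}t_j^{1/2}\big)\le Cr.$$
For $Q_2$, use (13) on dyadic shells about $0$:
$$|D^2Q_2(\xi)|\le C\int_{|y|\ge2r}\frac{|F(y)|}{|y|^{n+1}}\,dy\le C\sum_{j\ge1}\frac1{2^jr}\le\frac Cr.$$
Since $Df(0)=\theta$, Taylor's formula for $Q_2$ gives
$$Df(\xi)-\theta=DQ_2(0)\,\xi+O(r)\quad\text{on }\mathbb B_r.\tag{14}$$

**Step 5. Removing the linear term.** By (12), (14) and polarization in $\theta$, each $g^{ij}-\delta_{ij}$ equals a linear function plus $O(r)$ on $\mathbb B_r$. By (11), inverting the matrix introduces only a further error $O(r)$. So there are constants $b_{ijl}=b_{jil}$, depending on $o$ and $r$, such that
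$$g_{ij}=\delta_{ij}+b_{ijl}x^l+O(r)\quad\text{on }\mathbb B_r.$$
Since $g_{ij}-\delta_{ij}=O(r^{1/2})$ there, $|b_{ijl}|\le Cr^{-1/2}$.

Define
$$\Psi^i(x)=x^i+\tfrac14\big(b_{ijl}+b_{ilj}-b_{jli}\big)x^jx^l.$$
Then $D\Psi=\mathrm{Id}+T$, with $T_{ij}+T_{ji}=b_{ijl}x^l$ and $|T|\le Cr^{1/2}$ on $\mathbb B_r$. For $r\le r_1(n)$ we have $|T|\le\frac12$, so $\Psi$ is a diffeomorphism from the convex set $\mathbb B_r$ onto its image. Finally,
$$(D\Psi^{\mathsf T}D\Psi)_{ij}=\delta_{ij}+b_{ijl}x^l+O(r)=g_{ij}+O(r).$$
By (10), we obtain a chart on $B(o,r/2)$ with $|d\Psi(X)|=(1+O(r))|X|$. This is $(C_1)$. ∎
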